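# A formula for a discretely but not isotopically realizable map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melikhov showed that a map of a compact manifold into Euclidean space, in codimension 3, may be a uniform limit of embeddings although no pseudo-isotopy takes an embedding onto it. We give a short proof of this theorem. The map is defined by one formula, and its verification comes down to Alexander duality and the fact that 1 is odd. The formula gives an example $S^1\times B^2\sqcup B^3\to\mathbb R^6$, as in the original theorem, and also examples $S^n\to\mathbb R^m$ whenever $n+3\le m\le 2n$.

## 1. Introduction

If the singularities of a map can be removed by arbitrarily small perturbations, one may ask whether a single continuous motion removes them at once. A map $F\colon X\to Q$ of a compactum into a manifold is *discretely realizable* if it is a uniform limit of embeddings. It is *isotopically realizable* if $F=H_1\circ g$, where $g\colon X\hookrightarrow Q$ is an embedding and $H_t\colon Q\to Q$, $t\in I=[0,1]$, is a *pseudo-isotopy*. This means a homotopy with $H_0=\mathrm{id}$ such that $H_t$ is a homeomorphism for $t<1$.

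Ščepin and Akhmet'ev asked when the first property implies the second (see [Akh], [Me1]). The main result of [Me1], as designated in its introduction, is that the implication fails even for maps of manifolds into Euclidean space in codimension three.

**Theorem** (Melikhov [Me1, Example 1.9]). *There is a map $S^1\times B^2\sqcup B^3\to\mathbb R^6$ which is discretely but not isotopically realizable.*

We reprove this theorem in a stronger form. The paper [Me1] also contains sufficient conditions for isotopic realizability, and examples in $\mathbb R^3$. These are separate results, which we neither reprove nor use in the proof.

### A. The example

Fix integers $3\le k\le n$ and put $m=n+k$. Let $B^3\subset B^k\subset B^n$ be the unit balls of $\mathbb R^3\subset\mathbb R^k\subset\mathbb R^n$, and let $x\mapsto\bar x$ be the orthogonal projection $\mathbb R^n\to\mathbb R^k$. Consider the triadic solenoid
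$$\Sigma=\{(z_0,z_1,\dots)\mid z_j\in\mathbb C,\ |z_j|=1,\ z_{j+1}^3=z_j\}.$$
It is a continuum containing the points $p=(1,1,\dots)$ and $q=(-1,-1,\dots)$. We place it in $B^3$ so that $p$ is the origin and $q$ is its only point on $\partial B^3$ (Lemma 2.1).

Write $\rho(x)=\operatorname{dist}(x,\Sigma)$ for $x\in\mathbb R^k$, and regard $S^n$ as $\partial(B^n\times I)$. Our map is
$$F\colon S^n\to\mathbb R^k\times\mathbb R^n=\mathbb R^m,\qquad F(x,s)=\big(s\,\rho(\bar x)\,\bar x,\ x\big).$$

**Theorem 1.1.** (a) *$F$ is a uniform limit of embeddings.*

(b) *There is no homotopy $g_t\colon B^n\times\{0,1\}\to\mathbb R^m$ such that $g_1$ is the restriction of $F$ and $g_t(B^n\times0)\cap g_t(B^n\times1)=\emptyset$ for all $t<1$.*

**Corollary 1.2.** *If $X$ is compact and $B^n\times\{0,1\}\subset X\subset S^n$, then $F|_X$ is discretely but not isotopically realizable. In particular, there are such maps*

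(a) *$S^1\times B^2\sqcup B^3\to\mathbb R^6$;*

(b) *$S^n\to\mathbb R^m$, whenever $n+3\le m\le2n$;*

(c) *$B^n\sqcup B^n\to\mathbb R^m$, in the same range, which embed each ball locally flatly.*

In codimension $\ge3$ this range cannot be enlarged, since there all maps are isotopically realizable once $m>2n$ [Me1, §1B and Corollary 1.8a].

The following picture motivates the formula. Let $k=n$ and omit the factor $\rho$. The result is a version of Whitney's sphere with one double point [Wh], which lies over $p$. The factor $\rho$ glues the two sheets together along $\Sigma$. A small perturbation can now lead the double point through a neighborhood of $\Sigma$ to the edge $q$, where it disappears. A pseudo-isotopy would have to do so in all neighborhoods of $\Sigma$ coherently, and Lemma 2.2 rules this out.

### B. Relation to earlier work

Two ideas are taken from [Me1, Example 1.9]: to make the solenoid the zero set of a map which is approximable by maps without zeros, and to test a pseudo-isotopy by the difference map $(x,y)\mapsto g_t(x)-g_t(y)$.

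In [Me1] the map is the limit of an inductive construction on nested solid tori. An obstruction-theoretic difference class is then estimated for all nearby maps into $\mathbb R^3\setminus0$. The passage to $\mathbb R^6$ is a further step, for which two routes are offered. One is Remark 6.1 of that paper, which rests on its controlled Concordance Implies Isotopy Theorem. The other, only indicated, is to repeat the estimate for the difference map.

Here the map is a scalar multiple of the identity, $x\mapsto\rho(x)x$, so there is no inductive construction and there are no difference classes. It is approximated by moving a single point out of the ball. The remaining work is one lemma, which holds in all dimensions at once, so no further step is needed.

Examples $S^n\to\mathbb R^{2n}$, $n\ge3$, are due to Akhmet'ev and Melikhov [AM]. Melikhov later found locally flat immersed examples and developed the obstruction theory of the problem ([Me2], [Me3]). We quote these results from the abstracts and from the account in [Me1], and claim no priority for parts (b) and (c) of Corollary 1.2.

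Lemma 2.2 is classical in substance. Maps of a solenoid complement into a sphere go back to Borsuk and Eilenberg [BE], Steenrod [St], and Eilenberg and MacLane [EM]; see [Me4] for a modern account of Steenrod homology. In those terms, the lemma reflects the fact that $[q]-[p]$ is the element of order two in the reduced Steenrod group $\tilde H_0(\Sigma)\cong\mathbb Z_3/\mathbb Z$, where $\mathbb Z_3$ denotes the 3-adic integers. The same element, $1+3+9+\dots=-\frac12$, underlies the estimate in [Me1]. We prove the lemma directly, without this theory.

## 2. Two facts on the solenoid

The first lemma is the usual embedding of $\Sigma$ in a solid torus, suitably positioned.

**Lemma 2.1.** *There is an embedding $E\colon\Sigma\hookrightarrow B^3$ with $E(p)=0$ and $E^{-1}(\partial B^3)=\{q\}$.*

*Proof.* Put $w=w(z)=2\sum_{j\ge1}3^{-j}z_j$. Then $|w|\le1$, $w(p)=1$, and $w=-1$ exactly at $q$. Define
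$$E(z)=\tfrac14\big((2-\operatorname{Re}w)z_0-1,\ \operatorname{Im}w\big)\in\mathbb C\times\mathbb R.$$
The point $E(z)$ determines $z_0$ and $w$. If $z$ and $z'$ first differ in a coordinate $j\ge1$, then $|z_j-z'_j|=\sqrt3$, whence $|w(z)-w(z')|\ge2\cdot3^{-j}(\sqrt3-1)>0$. So $E$ is injective.

Clearly $E(p)=0$ and $E(q)=(-1,0)$. For $z\ne q$ we have $4|E(z)|\le|2-w|+1<4$. ∎

All (co)homology below is integral. We use Alexander duality in the following standard form ([Br, VI.8], [Do, VIII.7]). For compact sets $L\subset K\subset S^m$ there are isomorphisms
$$\check H^i(K,L)\cong H_{m-i}(S^m\setminus L,\ S^m\setminus K).$$
Up to signs, they carry the Čech cohomology sequence of the pair $(K,L)$ to the homology sequence of the triple $(S^m,S^m\setminus L,S^m\setminus K)$.

**Lemma 2.2.** *For any embedding $\Sigma\subset S^m$, $m\ge3$, the inclusion of $U=S^m\setminus\Sigma$ into $V=S^m\setminus\{p,q\}$ is not null-homotopic.*

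*Proof.* Let $P=\{p,q\}$, and let $e\in\check H^0(P)$ take the value $0$ at $p$ and $1$ at $q$. Up to sign, duality identifies the coboundary $\delta\colon\check H^0(P)\to\check H^1(\Sigma,P)$ with the composition
$$H_m(S^m,V)\xrightarrow{\ \partial\ }H_{m-1}(V)\xrightarrow{\ \alpha\ }H_{m-1}(V,U).$$
It identifies $e$ with a local orientation at $q$. The boundary of the latter is a small sphere about $q$, which generates $H_{m-1}(V)\cong\mathbb Z$.

Suppose that $U\hookrightarrow V$ is null-homotopic. Then the mapping cone $V\cup CU$ retracts onto $V$, so $\alpha$ has a left inverse. Hence there is a homomorphism
$$\lambda\colon\check H^1(\Sigma,P)\to\mathbb Z\quad\text{with}\quad\lambda(\delta e)=\pm1 .$$

For a map $u\colon(\Sigma,P)\to(S^1,1)$, let $[u]\in\check H^1(\Sigma,P)$ be the pullback of a fixed generator of $H^1(S^1,1)$. As usual, $[uv]=[u]+[v]$. Each $z_j^2$ is such a map, and $[z_0^2]=3^j[z_j^2]$. Thus the integer $\lambda[z_0^2]$ is divisible by every power of 3, so it is zero.

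Now let $\varphi=\frac12(1-\operatorname{Re}z_0)\colon(\Sigma,P)\to(I,\partial I)$. Since $\varphi(p)=0$ and $\varphi(q)=1$, naturality of $\delta$ gives $[\exp(2\pi i\varphi)]=\pm\delta e$. The map $u=z_0\exp(\pi i\varphi)$ equals $1$ at both $p$ and $q$, and $u^2=z_0^2\exp(2\pi i\varphi)$. Therefore
$$2\lambda[u]=\lambda[z_0^2]\pm\lambda(\delta e)=\pm1,$$
which is impossible. ∎

## 3. Proofs of Theorem 1.1 and Corollary 1.2

We identify $\Sigma$ with $E(\Sigma)$ and write $f(x)=\rho(x)x$ for $x\in\mathbb R^k$. Thus $F(x,s)=(sf(\bar x),x)$. Since $0\in\Sigma$, we have $f^{-1}(0)=\Sigma$.

*Proof of 1.1a.* Let $0<\varepsilon<1$, and let $N$ be the open $\varepsilon$-neighborhood of $\Sigma$ in $\mathbb R^k$. It is connected, and contains both $0$ and the point $q'=(1+\frac\varepsilon2)q\notin B^k$. By homogeneity of connected manifolds, there is a homeomorphism $h$ of $\mathbb R^k$, fixed outside $N$, with $h(q')=0$. Then
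$$f_\varepsilon(x)=\max(\rho(x),\varepsilon)\,h(x)$$
has no zeros in $B^k$.

Outside $N$ we have $f_\varepsilon=f$. On $N\cap B^k$ we have $|f|<\varepsilon$ and, as $h(N)=N$, also $|f_\varepsilon|<\varepsilon(1+\varepsilon)$. So the map
$$F_\varepsilon(x,s)=\big(sf_\varepsilon(\bar x),\ x\big)$$
is $3\varepsilon$-close to $F$. It is an embedding: its second coordinate determines $x$, and then its first determines $s$, because $f_\varepsilon(\bar x)\ne0$. ∎

*Proof of 1.1b.* Suppose that $g_t$ is such a homotopy. On the $m$-ball $D=B^k\times B^n$ define
$$G_t\colon D\to\mathbb R^m,\qquad G_t(x,y)=g_t(x,1)-g_t(y,0).$$
For $t<1$ this map has no zeros. The map $G_1(x,y)=(\rho(x)x,\ x-y)$ vanishes exactly on $\Sigma'=\{(x,x)\mid x\in\Sigma\}$. Put
$$U=\operatorname{Int}D\setminus\Sigma',\qquad V=\operatorname{Int}D\setminus\{(0,0)\}.$$

Then $G_t|_U$ is a homotopy in $\mathbb R^m\setminus0$. Its initial map is null-homotopic there, since it extends over $D$ without zeros. Its final map is linearly homotopic in $\mathbb R^m\setminus0$ to the restriction of the linear automorphism $\Lambda(x,y)=(x,\ x-y)$. Indeed, if $(x,y)\in U$ and $x-y=0$, then $x\notin\Sigma$, so $\rho(x)>0$ and $x\ne0$.

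Thus $\Lambda|_U\colon U\to\mathbb R^m\setminus0$ is null-homotopic. Since $\Lambda|_V\colon V\to\mathbb R^m\setminus0$ is a homotopy equivalence, the inclusion $U\hookrightarrow V$ is null-homotopic too.

On the other hand, $\Sigma'$ meets $\partial D$ only in $(q,q)$. So $x\mapsto(x,x)$ embeds $\Sigma$ in the sphere $D/\partial D\cong S^m$, sending $p$ to $(0,0)$ and $q$ to the collapsed boundary. In this sphere $U$ is the complement of $\Sigma$, and $V$ is the complement of $\{p,q\}$. This contradicts Lemma 2.2. ∎

*Proof of 1.2.* By 1.1a, $F|_X$ is discretely realizable. If a pseudo-isotopy $H_t$ took an embedding $g$ onto $F|_X$, the restriction of $H_t\circ g$ to $B^n\times\{0,1\}$ would contradict 1.1b.

For (a), let $k=n=3$. Attach to the ball $B^3\times1\subset S^3$ a 1-handle lying in $\partial B^3\times(0,1]$, and let $X$ be the union of the resulting solid torus and $B^3\times0$.

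For (b), take $k=m-n$ and $X=S^n$.

For (c), take $k=m-n$ and $X=B^n\times\{0,1\}$. The first ball is embedded by $x\mapsto(0,x)$. The second is embedded by the composition of this map with the homeomorphism $(v,x)\mapsto(v+f(\bar x),x)$ of $\mathbb R^m$. So both are flat. ∎
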